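# Descents in conjugacy classes: the exact rate of normal approximation, a Poisson transition, and sharp large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be uniform in a conjugacy class of $S_n$ whose elements move $k$ points. We show that its number of descents is asymptotically normal if and only if $k/\sqrt n\to\infty$. We determine the Kolmogorov distance to the normal law, including the leading constant, uniformly over all classes. We also prove a local Edgeworth expansion, a Poisson approximation with matching upper and lower bounds, and an explicit asymptotic formula for point probabilities in the large deviation range. The main tool is that the descent polynomial of every class is nearly real-rooted when $k$ is large.

## 1. Introduction

Let $\pi$ be uniform in the conjugacy class of $S_n$ with $m_i$ cycles of length $i$, and let $\operatorname{des}=\#\{i:\pi(i)>\pi(i+1)\}$. We assume that $n\ge4$ and that the class is not that of the identity. Put
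$$m=m_1,\quad k=n-m,\quad p=\frac kn,\quad \alpha=1-p,\quad \gamma=\frac{m_2}{k},\quad \Delta=\frac{k^2}{n},\quad V=1+2\alpha+3\alpha^2 .$$
Note that $p^2V=1-4\alpha^3+3\alpha^4$. We work with
$$X=k-\operatorname{des},\qquad \mu=\mathbb EX,\qquad \sigma^2=\operatorname{Var}X=\operatorname{Var}(\operatorname{des}).$$
In the theorems, constants implied by $O$ and $\asymp$ are absolute unless a subscript shows otherwise. They never depend on $n$ or on the class. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

### 1.1 Previous results

Fulman [9] computed the mean, $\mu=\big(\binom{k+1}2-m_2\big)/n$, and proved asymptotic normality for classes without short cycles. Kim [15] treated fixed-point-free involutions. Kim and Lee [16] treated general classes. Defining $W$ by $\operatorname{des}+1=\frac{n+1}2-\frac{m^2}{2n}+\sqrt n\,W$, they proved
$$\Big|\mathbb Ee^{sW}-\exp\Big(\frac{s^2}{24}(1-4\alpha^3+3\alpha^4)\Big)\Big|\le C(s)\frac{\log^3n}{\sqrt n}\qquad(s\in\mathbb R).\tag{1}$$
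This gives a central limit theorem, which is nondegenerate only when $k$ is of order $n$.

The theorem was later extended to descents jointly with the major index [17], to peaks [11], and, by Féray and Kammoun [7], to all vincular patterns. For descents, these results again give a degenerate limit when $k=o(n)$, and they state no rate in Kolmogorov distance. Dubach [5] obtained such rates for classical patterns, which do not include descents. Guionnet and Kammoun [13] proved large deviation asymptotics for descents of conjugation-invariant permutations with $o(n)$ cycles.

Much more is known for a uniform element of the whole group $S_n$. This includes local asymptotics [2], a Berry–Esseen bound [10], and sharp large deviations [3].

### 1.2 New results

**Theorem 1 (normal approximation).** We have $\sigma^2=V\Delta/12+O(p)$ and $\sigma^2\asymp\Delta$. Moreover:

**(a)** The Kolmogorov distance to the normal law is
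$$\sup_{z\in\mathbb R}\Big|\mathbb P\Big(\frac{\operatorname{des}-\mathbb E\operatorname{des}}\sigma\le z\Big)-\Phi(z)\Big|=\sqrt{\frac3{2\pi}}\;\frac{V+2\alpha^4}{V^{3/2}}\;\frac{\sqrt n}{k}+O\Big(\frac n{k^2}\Big).$$

**(b)** For every integer $d$, with $z=(d-\mathbb E\operatorname{des})/\sigma$,
$$\mathbb P(\operatorname{des}=d)=\frac{\varphi(z)}\sigma\Big(1-\frac{\alpha^4}{V\sigma}(z^3-3z)\Big)+O(\sigma^{-3}).$$

**(c)** There is an absolute $c>0$ such that, for $|s|\le c\sqrt n$,
$$\log\mathbb Ee^{sW}=\frac{s^2}{24}(1-4\alpha^3+3\alpha^4)+O\Big(\frac{|s|+|s|^3}{\sqrt n}\Big).$$
Thus the factor $\log^3n$ in (1) can be removed. The resulting rate $n^{-1/2}$ is optimal for every $s\neq0$.

**Theorem 2 (Poisson approximation).**
$$d_{\rm TV}\big(k-\operatorname{des},\ \mathrm{Poisson}(\mu)\big)\asymp\min\Big(\frac kn,\frac{k^3}{n^2}\Big).$$

**Corollary 3.** Consider any sequence of classes with $n\to\infty$. Some affine normalization of $\operatorname{des}$ converges to $\mathcal N(0,1)$ if and only if $k/\sqrt n\to\infty$. If $k/\sqrt n\to c<\infty$, then $k-\operatorname{des}$ converges in total variation to $\mathrm{Poisson}(c^2/2)$.

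For large deviations we need two explicit functions. Given $s\in\mathbb R$, let $u$ be the unique solution of
$$s=u+\log(1+\alpha u/p),\qquad p+\alpha u>0.$$
Define
$$S=\alpha+p\,\frac{1-e^{-u}}u,\qquad \Lambda(s)=\Lambda_p(s)=pu+\log S,\qquad B(s)=\frac{e^uS}{\sqrt{1+\alpha u}}\;e^{-\gamma u+\gamma^2u^2}.$$

**Theorem 4 (sharp large deviations).**

**(a)** For real $s$ with $|s|\le R$, we have $\mathbb Ee^{sX}=B(s)e^{n\Lambda(s)}\big(1+O_R(1/k)\big)$.

**(b)** Let $0<\varepsilon<1$, and let $x$ be an integer with $\varepsilon k^2/n\le x\le(1-\varepsilon)k$. Then $n\Lambda'(s)=x$ has a unique solution $s$, and
$$\mathbb P(\operatorname{des}=k-x)=\frac{B(s)\,e^{n\Lambda(s)-sx}}{\sqrt{2\pi n\Lambda''(s)}}\Big(1+O_\varepsilon\Big(\frac1x\Big)\Big).$$

**Corollary 5.** If $k/n\to p_0\in(0,1]$, then $\operatorname{des}/n$ satisfies a large deviation principle with speed $n$ and rate
$$I_{p_0}(y)=\sup_s\{s(p_0-y)-\Lambda_{p_0}(s)\}.$$
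The principle with rate $I_1$, which is the rate for uniform permutations, holds for all conjugation-invariant random permutations such that $n^{-1}\log\mathbb P(m_1>\varepsilon n)\to-\infty$ for every $\varepsilon>0$.

In [13] this last condition is imposed on the total number of cycles. Here it is needed only for fixed points.

These results rest on the following theorem.

**Theorem 6 (zeros).** There is a sequence $\varepsilon_k\to0$ such that, for every class moving $k$ points,
$$\mathbb Ez^X=\prod_{j=1}^k\big(1+w_j(z-1)\big),\qquad \operatorname{dist}(w_j,[0,b])\le\varepsilon_kb,\qquad b=\min(1,5p).$$
In particular $|w_j|=O(p)$.

The $w_j$ need not be real: the class $(2,2)$ has descent polynomial $t+t^2+t^3$.

To my knowledge these statements are new for general conjugacy classes. The idea of deriving limit theorems from zeros goes back to Harper [14]; see [18, 20] for complex zeros.

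## 2. Removing the fixed points

Write $(a)_r$ and $a^{(r)}$ for the falling and rising factorials. Let $F_i(a)=\sum_{d\mid i}\mu_{\rm M}(i/d)a^d$, where $\mu_{\rm M}$ is the Möbius function, and set
$$Q(a)=\prod_{i\ge2}\prod_{j=0}^{m_i-1}\big(F_i(a)+ij\big).$$
This polynomial is monic of degree $k$, and $Q(0)=0$. Our only combinatorial input is the known formula [4, 9, 12]
$$\mathbb E\,t^{\operatorname{des}+1}=\frac{(1-t)^{n+1}}{n!}\sum_{a\ge1}a^{(m)}Q(a)t^a\qquad(|t|<1),$$
valid for every $n$. With $G(z)=\mathbb Ez^X$, it reads
$$\sum_{a\ge1}a^{(m)}Q(a)z^{-a}=\frac{n!\,z^mG(z)}{(z-1)^{n+1}}\qquad(|z|>1).\tag{2}$$

Let $\pi_0$ be uniform in the class of $S_k$ obtained by deleting the fixed points. Put $Y=k-\operatorname{des}(\pi_0)\in\{1,\dots,k\}$ and $H(z)=\mathbb Ez^Y$.

The next lemma is a probabilistic form of the known fact that fixed points act on descents like a shuffle with an increasing word [8, 12].

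**Lemma 7.** $X$ is distributed as the number of marked objects in a uniform $k$-subset of $n$ objects, of which $Y$ are marked. Equivalently, $G$ is a polynomial of degree at most $k$ and
$$\mathbb E\binom Xr=\frac{(k)_r}{(n)_r}\,\mathbb E\binom Yr\qquad(0\le r\le k).\tag{3}$$

*Proof.* Keep $Q$ fixed and write $G_m$ for $G$, so that $G_0=H$. The operator $m-z\,d/dz$ turns the left side of (2) into the same sum with $m+1$ in place of $m$. Applying it to the right side gives
$$G_{m+1}(z)=G_m(z)-\frac{z-1}{k+m+1}G_m'(z).$$
Hence passing from $H$ to $G$ multiplies the coefficient of $(z-1)^r$ by $\prod_{j=k+1}^n(1-r/j)=(k)_r/(n)_r$. This proves (3). The hypergeometric mixture in the statement has the same binomial moments. ∎

## 3. Classes without fixed points, and the first three cumulants

Write
$$q(y)=y^kQ(1/y)=\sum_{j=0}^{k-1}q_jy^j,\qquad c_j=\frac{q_j}{(k)_j},\qquad\psi(z)=e^{-\gamma z+\gamma^2z^2}.$$

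**Lemma 8.**

1. $q_0=1$, $q_1=-m_2$ and $q_2=3\binom{m_2}2-m_3-m_4$.
2. $\sum_j|c_j|R^j=O_R(1)$. For complex $|z|\le R$, both $q(z/k)$ and $\sum_jc_jz^j$ equal $\psi(z)+O_R(1/k)$.
3. $|Q(a)|\le(|a|+2\sqrt k)^k$ for all $a$.

*Proof.* The polynomial $q$ is a product of at most $k/2$ factors
$$1+\sum_{d\mid i,\ d<i}\mu_{\rm M}(i/d)y^{i-d}+ij\,y^i,\qquad 0\le ij\le k.$$
The factor is $1-y+2jy^2$ for $i=2$. Modulo $y^3$, it is $1-y^2$ for $i=3,4$ and $1$ for $i\ge5$. This gives part 1.

For part 2 we may take $k$ large in terms of $R$. For $0\le y\le1/2$, the absolute values of the terms in each factor sum to at most $1+2y+ky^2$. Therefore
$$\sum_j|q_j|y^j\le\exp(ky+k^2y^2/2).$$
Since $(k)_j\ge(k!)^{j/k}\ge(k/e)^j$, taking $y=eR/k$ bounds $\sum|c_j|R^j$.

At $y=z/k$, the logarithm of a factor is $-y+2jy^2+O_R(k^{-2})$ if $i=2$, and $O_R(k^{-2})$ if $i\ge3$. Summing gives $q(z/k)=\psi(z)+O_R(1/k)$. Also $0\le1-(k)_j/k^j\le2^j/k$, so
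$$\Big|\sum_jc_jz^j-q(z/k)\Big|\le\frac1k\sum_j|c_j|(2R)^j=O_R(1/k).$$

Part 3 follows from $|F_i(a)+ij|\le(|a|+1)^i+(\sqrt k)^i\le(|a|+2\sqrt k)^i$. ∎

**Proposition 9.** Uniformly on each compact subset of the strip $|\operatorname{Im}s|<\pi$,
$$H(e^s)=\Big(\frac{e^s-1}s\Big)^{k+1}\big(\psi(s)+O(1/k)\big).$$

*Proof.* Put $s_l=s+2\pi il$. For $r\ge1$ and $\operatorname{Re}s>0$, Poisson summation gives
$$\sum_{a\ge1}a^re^{-sa}=r!\sum_{l\in\mathbb Z}s_l^{-r-1}.$$
Inserting this in (2) with $m=0$, we get
$$H(e^s)=\Big(\frac{e^s-1}s\Big)^{k+1}\sum_{j=0}^{k-1}c_js^j\Big(1+\sum_{l\ne0}(s/s_l)^{k+1-j}\Big).\tag{4}$$
By analytic continuation, (4) holds throughout the strip.

On a compact subset there is $\theta\in(0,1)$ with $|s/s_l|\le\theta$ for all $l\ne0$, and $\sum_{l\neq0}|s/s_l|^2$ is bounded. The terms with $l\ne0$ therefore contribute
$$O\Big(\theta^{k-1}\sum_j|c_j|(|s|/\theta)^j\Big)=O(\theta^k)$$
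to the sum over $j$. Now apply Lemma 8. ∎

**Lemma 10.** Write $\kappa_3$ for the third cumulant. Then $\mu\asymp\sigma^2\asymp\Delta$, and
$$\sigma^2=\frac{V\Delta}{12}+O(p),\qquad\kappa_3(X)=\frac{\alpha^4\Delta}2+O(p),\qquad \mathbb EY-\operatorname{Var}Y\ge\frac k8.$$

*Proof.* The terms with $l\ne0$ in (4) vanish to order $k+1\ge3$ at $s=0$. Hence
$$\mathbb EY=\frac{k+1}2-\gamma,\qquad\operatorname{Var}Y=\frac{k+1}{12}+2c_2-\gamma^2,\qquad-\frac2{3(k-1)}\le2c_2\le3\gamma^2 .$$
Since $\gamma\le1/2$, we have $\mathbb EY\ge k/2$ and $\operatorname{Var}Y\le(k+7)/12\le3k/8$. This proves the last claim.

For $k\ge5$ we get $\operatorname{Var}Y\ge(k-4)/12$. For $k=4$ the variance is $1/4$ or $2/3$. Thus $\operatorname{Var}Y\ge k/60$ whenever $k\ge4$.

The third derivative of $\log((e^s-1)/s)$ vanishes at $0$. Proposition 9 and Cauchy's estimate therefore give $\kappa_3(Y)=O(1)$ for large $k$, and hence for all $k$.

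Couple $X$ and $Y$ as in Lemma 7. Given $Y$, the first three cumulants of the hypergeometric variable $X$ are
$$pY,\qquad p\alpha\frac{Y(n-Y)}{n-1},\qquad p\alpha(1-2p)\frac{Y(n-Y)(n-2Y)}{(n-1)(n-2)}.$$
So $\mu=p\,\mathbb EY\asymp\Delta$. Expanding around $Y=k/2$ gives
$$\sigma^2=p^2\operatorname{Var}Y+p\alpha\frac{\mathbb E[Y(n-Y)]}{n-1}=\Delta\Big(\frac p{12}+\frac{\alpha(2-p)}4\Big)+O(p)=\frac{V\Delta}{12}+O(p).$$
If $p\le3/4$, the second term of the exact expression is at least $p\alpha^2\,\mathbb EY\ge\Delta/32$. If $p>3/4$, then $k\ge4$ and the first term is at least $\Delta/80$. Hence $\sigma^2\asymp\Delta$.

Finally, $\operatorname{Cov}(Y,Y(n-Y))=(n-2\mathbb EY)\operatorname{Var}Y-\kappa_3(Y)$. The law of total cumulance gives
$$\begin{aligned}\kappa_3(X)&=\mathbb E\,\kappa_3(X\mid Y)+3\operatorname{Cov}\big(pY,\operatorname{Var}(X\mid Y)\big)+p^3\kappa_3(Y)\\&=\frac{\Delta\alpha^2(1-2p)(2-p)}4+\frac{\Delta\alpha^2p}4+O(p)=\frac{\alpha^4\Delta}2+O(p).\qquad∎\end{aligned}$$

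## 4. Proof of Theorem 6

We use Szegő's composition theorem [19, Theorem 16.1]:

> Let $\sum_j\binom kja_jw^j$ and $\sum_j\binom kjb_jw^j$ have degree $k$, and suppose that all zeros of the first lie in a closed disc $D$. Then every zero of $\sum_j\binom kja_jb_jw^j$ has the form $-\zeta\zeta'$, where $\zeta\in D$ and $\zeta'$ is a zero of the second.

Consider the monic polynomials
$$f(w)=w^kG(1-1/w),\qquad f_0(w)=w^kH(1-1/w).$$
If $w_1,\dots,w_k$ are the zeros of $f$, then $G(z)=\prod_j(1+w_j(z-1))$.

**Step 1: the zeros of $f_0$.** The map $w\mapsto1-1/w$ sends $\{w:\operatorname{dist}(w,[0,1])\ge\varepsilon\}$ into a compact subset of $\mathbb C\setminus(-\infty,0]$. By Proposition 9, $H$ has no zeros there once $k$ is large in terms of $\varepsilon$. For each $k$ there are only finitely many polynomials $H$. So there is a sequence $\varepsilon_k\to0$ such that all zeros of $f_0$ lie in the compact convex set
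$$\mathcal K=\{w:\operatorname{dist}(w,[0,1])\le\varepsilon_k\}.$$

**Step 2: the multiplier.** By (3), the coefficient of $w^j$ in $f$ is that in $f_0$ multiplied by $b_j=\binom{m+j}j/\binom nk$. Thus $\sum_j\binom kjb_jw^j=J(-w)/\binom nk$, where
$$J(w)=\sum_j\binom kj\binom{m+j}j(-w)^j=\frac1{m!}\frac{d^m}{dw^m}\big[w^m(1-w)^k\big].$$
By the Gauss–Lucas theorem and $J(0)=1$, the zeros of $J$ lie in $(0,1]$. We claim that the largest zero $\beta$ is at most $5p$. This is trivial if $m<2k$, so assume $m\ge2k$.

Then $J(1)=(-1)^k\binom mk\neq0$, so $\beta<1$. The polynomial $J={}_2F_1(-k,m+1;1;w)$ satisfies
$$w(1-w)J''+\big(1-(m+2-k)w\big)J'+k(m+1)J=0.$$
Let $L=J'/J$. The equation at $w=1$ gives $L(1)=k(m+1)/(m+1-k)\le2k$. Also $L(w)\to+\infty$ as $w\downarrow\beta$. So $wL(w)=2k$ for some $w\in(\beta,1]$.

Since $J$ is real-rooted, $J''/J=L^2+L'\le L^2$. Multiplying the differential equation by $w/J(w)$ at this point yields
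$$0\le4k^2(1-w)+2k\big(1-(m+2-k)w\big)+k(m+1)w.$$
Therefore $\beta<w\le(4k+2)/(m+2k+3)\le5p$. Thus all zeros of $J$ lie in $(0,b]$.

**Step 3: composition.** Let $D\supset\mathcal K$ be a closed disc. Since $0\in D$, Szegő's theorem places every $w_j$ in $(0,b]\cdot D\subset bD$. The intersection of all such discs is $\mathcal K$. Hence $w_j\in b\mathcal K$. ∎

## 5. Normal approximation

Suppose that a random variable $Z$ satisfies $\mathbb Ez^Z=\prod_j(1+\omega_j(z-1))$, a finite product with complex $|\omega_j|\le A$. Then
$$\log\mathbb Ee^{tZ}=\sum_j\log\big(1+\omega_j(e^t-1)\big)=O\Big(\sum_j|\omega_j|/A\Big)\quad\text{for }|t|\le\log\Big(1+\frac1{2A}\Big),\tag{5}$$
and this function is analytic in that disc. By Cauchy's estimate, the $r$-th cumulant of $Z$ is $O_{A,r}(\sum|\omega_j|)$.

The next lemma extends the classical lattice Edgeworth expansion, and Esseen's evaluation of the Kolmogorov distance [6], to such variables.

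**Lemma 11.** For each $A\ge1$ there is $\eta>0$ with the following property. Let $Z$ be as above, with mean $\nu$, variance $\tau^2\ge1$ and third cumulant $\kappa$. Assume
$$\max_j|\omega_j|\le A,\qquad\sum_j|\omega_j|\le A\tau^2,\qquad\sum_j\operatorname{dist}(\omega_j,[0,1])\le\eta\tau^2 .$$
Then, for every integer $x$, with $z=(x-\nu)/\tau$,
$$\mathbb P(Z=x)=\frac{\varphi(z)}\tau\Big(1+\frac{\kappa}{6\tau^3}(z^3-3z)\Big)+O_A(\tau^{-3}).\tag{6}$$
Moreover,
$$\sup_t\Big|\mathbb P(Z\le t)-\Phi\Big(\frac{t-\nu}\tau\Big)\Big|=\frac1{\sqrt{2\pi}\,\tau}\Big(\frac12+\frac{|\kappa|}{6\tau^2}\Big)+O_A(\tau^{-2}).\tag{7}$$

*Proof.* Constants in this proof may depend on $A$. Put
$$\chi(\theta)=\mathbb Ee^{i\theta(Z-\nu)},\qquad y=\sin^2(\theta/2),\qquad d_j=4\omega_j(1-\omega_j).$$
Then $\sum d_j=4\tau^2$ and $|\chi(\theta)|^2=\chi(\theta)\chi(-\theta)=\prod_j(1-yd_j)$.

If $\omega_j\in[0,1]$, then $|d_j|^2\le\operatorname{Re}d_j$. By Lipschitz continuity, in general
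$$|d_j|^2\le\operatorname{Re}d_j+C_A\operatorname{dist}(\omega_j,[0,1]).$$
Take $\eta=1/C_A$. Since $|1-yd_j|^2\le\exp(-2y\operatorname{Re}d_j+y|d_j|^2)$, we obtain $|\chi(\theta)|^4\le e^{-3y\tau^2}$. Hence $|\chi(\theta)|\le e^{-c\tau^2\theta^2}$ for $|\theta|\le\pi$.

By (5), $\kappa=O(\tau^2)$, and for $|\theta|$ below a small constant $\theta_0$,
$$\log\chi(\theta)=-\tau^2\theta^2/2+\kappa(i\theta)^3/6+O(\tau^2\theta^4).$$
Let $\chi_0(\theta)=e^{-\tau^2\theta^2/2}(1+\kappa(i\theta)^3/6)$. Exponentiating for $|\theta|\le\theta_0$, and bounding $\chi$ and $\chi_0$ separately for larger $|\theta|$, we get
$$|\chi(\theta)-\chi_0(\theta)|\le C\tau^2\theta^4e^{-c\tau^2\theta^2}\qquad(|\theta|\le\pi).\tag{8}$$
Fourier inversion now gives (6).

For integers $x'<x$,
$$\mathbb P(x'<Z\le x)=\frac1{2\pi}\int_{-\pi}^\pi\chi(\theta)\,\frac{e^{-i\theta(x'+1/2-\nu)}-e^{-i\theta(x+1/2-\nu)}}{2i\sin(\theta/2)}\,d\theta .$$
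Replace $\chi$ by $\chi_0$, then replace $2\sin(\theta/2)$ by $\theta$, and then extend the integral to $\mathbb R$. By (8) and $1/(2\sin(\theta/2))-1/\theta=O(|\theta|)$, each step costs $O(\tau^{-2})$, uniformly in $x$ and $x'$. Letting $x'\to-\infty$ gives
$$\mathbb P(Z\le x)=\Phi(z')+\frac{\kappa}{6\tau^3}(1-z'^2)\varphi(z')+O(\tau^{-2}),\qquad z'=\frac{x+1/2-\nu}\tau .$$
Consequently, for real $t$ with fractional part $\{t\}$ and $z=(t-\nu)/\tau$,
$$\mathbb P(Z\le t)-\Phi(z)=\frac{\varphi(z)}\tau\Big(\frac12-\{t\}+\frac{\kappa}{6\tau^2}(1-z^2)\Big)+O(\tau^{-2}).$$
Since $|1-z^2|\varphi(z)\le\varphi(0)$, this gives the upper bound in (7). For the lower bound, take $t=\lfloor\nu\rfloor$ if $\kappa\ge0$, and let $t\uparrow\lfloor\nu\rfloor$ otherwise. ∎

**Proof of Theorem 1.** The variance estimates are in Lemma 10.

Parts (a) and (b) are trivial when $\Delta$ is bounded above. So let $\Delta$, and hence $k$, be large. By Theorem 6 and Lemma 10,
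$$\max|w_j|=O(1),\qquad\sum|w_j|=O(\sigma^2),\qquad\sum\operatorname{dist}(w_j,[0,1])=O(\varepsilon_k\sigma^2).$$
Thus Lemma 11 applies to $X$. Lemma 10 also gives
$$\frac{\kappa_3(X)}{6\sigma^2}=\frac{\alpha^4}V+O(1/k),\qquad\frac1\sigma=\sqrt{\frac{12}{V\Delta}}\,\big(1+O(1/k)\big).$$
Substitute these in (7) and (6), and use $k\ge\Delta$. Passing from $X$ to $\operatorname{des}=k-X$ preserves the Kolmogorov distance and changes the sign of $z$. This proves (a) and (b).

For (c), we have $\mathbb E\operatorname{des}=k-\mu=(n^2-m^2)/(2n)+O(1)$, so $\mathbb EW=O(n^{-1/2})$. By (5), for $|t|\le c$,
$$\log\mathbb Ee^{t(X-\mu)}=\sigma^2t^2/2+O(n|t|^3).$$
Take $t=-s/\sqrt n$ and use $\sigma^2/n=p^2V/12+O(1/n)$.

For optimality, let $n$ be even and compare fixed-point-free involutions with $n$-cycles. Both classes have $\alpha=0$. By Proposition 9, the ratio of their values of $\mathbb Ee^{sW}$ is $1+s/(2\sqrt n)+O_s(1/n)$. So the left side of (1) cannot be $o(n^{-1/2})$ for both. ∎

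## 6. Poisson approximation

The upper bound follows Shorgin's method [21]. For independent Bernoulli variables, the analogous two-sided estimate is due to Barbour and Hall [1].

**Proof of Theorem 2.** Let $v=\sum|w_j|^2$ and $\delta=\min(1,1/\mu)$. Theorem 6 gives $v=O(kp^2)$. By (3) and Lemma 10,
$$\sum_jw_j^2=\mu^2-\mathbb E(X)_2\ge p^2\big((\mathbb EY)^2-\mathbb E(Y)_2\big)=p^2(\mathbb EY-\operatorname{Var}Y)\ge kp^2/8 .$$
So $\sum w_j^2\asymp v\asymp kp^2$. Since $\mu\asymp kp$, it suffices to show that $d_{\rm TV}\asymp v\delta$.

Write $G(z)=e^{\mu(z-1)}\Pi(z-1)$, where
$$\Pi(y)=\prod_j(1+w_jy)e^{-w_jy}=1+\sum_{r\ge2}a_ry^r,\qquad a_2=-\tfrac12\sum_j w_j^2 .$$
For all complex $\zeta$ we have $|(1+\zeta)e^{-\zeta}|\le e^{|\zeta|^2/2}$. Cauchy's estimate on $|y|=\sqrt{r/v}$ gives $|a_r|\le(ev/r)^{r/2}$.

*Upper bound.* Let $\|\cdot\|$ denote the sum of the absolute values of the coefficients of a power series in $z$. This norm is submultiplicative. If $\mathcal P$ is Poisson with mean $\nu$, then
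$$\|(z-1)e^{\nu(z-1)}\|=\mathbb E|\mathcal P/\nu-1|\le\min(2,\nu^{-1/2}).$$
Taking $\nu=\mu/r$ shows that $\|(z-1)^re^{\mu(z-1)}\|\le\min(4,r/\mu)^{r/2}$. Hence
$$2d_{\rm TV}=\|G(z)-e^{\mu(z-1)}\|\le\sum_{r\ge2}(2ev\delta)^{r/2}.$$
This is $O(v\delta)$ if $2ev\delta\le1/2$. Otherwise $d_{\rm TV}\le1=O(v\delta)$.

*Lower bound.* Choose $z$ on the unit circle so that $y=z-1$ satisfies $|y|^2=\eta\delta$, where $\eta\le1$ is a small absolute constant. Since $v\delta=O(1)$ and $|a_2|\asymp v$,
$$|\Pi(y)-1|\ge|a_2|\eta\delta-C(\eta v\delta)^{3/2}\ge c\eta v\delta .$$
Also $|e^{\mu y}|=e^{-\mu|y|^2/2}\ge e^{-1/2}$. Therefore $2d_{\rm TV}\ge|G(z)-e^{\mu y}|\ge c'v\delta$. ∎

**Proof of Corollary 3.** If $\Delta\to\infty$, apply Theorem 1(a). If $\Delta$ is bounded along a subsequence, so is $\sigma$. By Chebyshev's inequality, the integer-valued variable $\operatorname{des}$ then has an atom of mass bounded below. So no affine normalization converges to a continuous law.

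If $k/\sqrt n\to c$, then $p\to0$ and $\mu\to c^2/2$, and Theorem 2 applies. ∎

## 7. Large deviations

### 7.1 The function $\Lambda$

Let $M(u)=\int_0^1e^{-ut}\,dt$ and $T=M+M'=(1-M)/u$. Both are positive, and $S=\alpha+pM$. We have
$$\frac{du}{ds}=\frac{p+\alpha u}{1+\alpha u}\in(0,1],\qquad S+M'=(1+\alpha u)T.$$
It follows that
$$n\Lambda'(s)=k\,\xi(u),\qquad\xi=\frac{(p+\alpha u)T}S=\frac{pT+\alpha(1-M)}S .$$
Differentiating in $u$ gives
$$S^2\xi'=p^2(MM''-M'^2)+p\alpha M''-\alpha^2M'.\tag{9}$$
The functions $MM''-M'^2$, $M''$ and $-M'$ are strictly positive, the first by Cauchy–Schwarz. So $\xi'>0$.

We also have
$$1-\xi=\frac{S-e^{-u}}{uS}\le\frac1u\quad(u>0),\qquad\xi\le\frac TM\le\frac1{|u|}\quad(u<0).\tag{10}$$
If $\alpha>0$, then $\xi\to0$ as $u\downarrow-p/\alpha$. Hence, for every $\alpha$, the function $n\Lambda'$ is an increasing bijection from $\mathbb R$ onto $(0,k)$.

Put $h=1+\alpha u/p$ and $\rho=e^s=he^u$. For $R\ge1$, call $s$ **$R$-admissible** if $|u|\le R$ and $h\ge1/R$. Since $u$ and $\log h$ have the same sign, every $s$ with $|s|\le R$ is $e^R$-admissible.

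From now on constants may depend on $R$. For admissible $s$ we have $1+\alpha u\ge\min(1,h)\ge1/R$. By (9), the quantities $S$, $T$ and $\xi'$ are all $\asymp1$. The functions $\xi$, $\log B$ and $du/ds$ have bounded $u$-derivatives of each fixed order. Consequently
$$c\le\rho\le\frac Cp,\qquad n\Lambda'\asymp n\Lambda''\asymp kp\rho,\qquad n\Lambda^{(4)}=O(k),\qquad(\log B)^{(j)}=O(1)\quad(0\le j\le4),\tag{11}$$
where the derivatives are taken in $s$.

### 7.2 The moment generating function

The following proposition contains Theorem 4(a). As in [16], we apply Laplace's method to (2), but here at a saddle point that moves with $s$.

**Proposition 12.** For $R$-admissible $s$, we have $G(e^s)=B(s)e^{n\Lambda(s)}(1+O_R(1/k))$.

*Proof.* Theorem 6 and (11) give $G(\rho)\le C^k$. Also $n\Lambda=O(k)$, because $S\asymp1$ and $S=1+O(p)$. This settles bounded $k$. The case $s=0$ is trivial, so assume that $k$ is large and $s\ne0$.

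For a polynomial $P$ with $P(0)=0$, the rational function $\sum_{a\ge1}P(a)t^a$ equals $-\sum_{a\le-1}P(a)t^a$ for $|t|>1$; see [22, §4.2] or [16, §2]. So for either sign of $s$, (2) gives
$$G(e^s)=\frac{e^{-ms}|e^s-1|^{n+1}}{n!}\sum_{a\in\mathbb Z,\ sa>0}t_a,\qquad t_a=|a^{(m)}|\,|a|^kq(1/a)e^{-sa}.\tag{12}$$

Set $a_0=k/u$ and $N=k+m/h\ge k$. Then $a_0+m=ha_0$ and
$$N/|a_0|\le|u|+|h-1|/h\le2R.\tag{13}$$

**The central window.** Write $a=a_0y$ and consider $|y-1|\le1/(2R)$. There
$$a+m=ha_0\lambda(y),\qquad\lambda(y)=1+(y-1)/h\in[\tfrac12,\tfrac32].$$
Thus $a$ and $a+m$ have the same sign, and both have modulus at least $ck$. Stirling's formula and Lemma 8 give
$$t_a=h^{-1/2}\,\Theta(y)\,e^{g(y)}\big(1+O(1/k)\big),$$
where
$$\Theta(y)=\sqrt{y/\lambda(y)}\;\psi(u/y),\qquad g(y)=(a+m)\log|a+m|-a\log|a|-m+k\log|a|-sa .$$
Direct calculation gives
$$g(1)=n\log|a_0|+m\log h-n,\qquad g'(1)=0,\qquad g''(y)=-\frac k{y^2}-\frac m{h\,y\,\lambda(y)}.$$
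So $g''(1)=-N$. Throughout the window, $-g''\asymp N$ and $g''',g^{(4)}=O(N)$. Also $\Theta\asymp1$ and $\Theta',\Theta''=O(1)$.

With $y=1+t/\sqrt N$, Taylor's formula yields
$$\Theta(y)e^{g(y)-g(1)}=e^{-t^2/2}\big(\psi(u)+N^{-1/2}P_1(t)\big)+O\big(N^{-1}(1+t^6)e^{-ct^2}\big),$$
where $P_1$ is an odd polynomial. The integral of $\Theta e^g$ over the window is therefore
$$\psi(u)e^{g(1)}\sqrt{2\pi/N}\,\big(1+O(1/N)\big).$$

The lattice of values of $y$ has mesh $1/|a_0|$, which is $O(1/N)$ by (13). Moreover $\int|(\Theta e^g)''|=O(\sqrt N\,e^{g(1)})$, and $\Theta e^g=O(e^{g(1)-cN})$ near the ends of the window. By the trapezoidal rule, replacing the integral by the Riemann sum gives a relative error $O(1/N)$. Thus the window contributes
$$|a_0|\,\psi(u)\,e^{g(1)}\sqrt{\frac{2\pi}{hN}}\;\big(1+O(1/k)\big)\tag{14}$$
to the sum in (12).

**The tails.** By Lemma 8,
$$|t_a|\le U_a:=|a^{(m)}|\,(|a|+2\sqrt k)^ke^{-sa}.$$
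On the integers with $sa>0$, the sequence $U_a$ is log-concave and its support is an interval. In the window, $U_a=h^{-1/2}\exp(g(y)+O(\sqrt k))$.

Since $N\ge k$ is large, $\log U_a$ drops by at least $cN$ between the integer nearest $a_0$ and either extreme integer of the window. This takes at most $|a_0|$ steps. By concavity, each further step outward lowers $\log U_a$ by at least $cN/|a_0|$. The two tails therefore sum to
$$O\big(h^{-1/2}e^{g(1)-c'N}|a_0|/N\big),$$
which is absorbed in the error term of (14).

**Conclusion.** Insert (14) in (12). Using $hN=n(1+\alpha u)$, $a_0/n=p/u$ and Stirling's formula for $n!$, we obtain
$$G(e^s)=\Big(\frac{p(e^s-1)}u\Big)^{n+1}(he^{-s})^m\frac{\psi(u)}{\sqrt{1+\alpha u}}\big(1+O(1/k)\big).$$
Since $p(e^s-1)/u=e^uS$ and $he^{-s}=e^{-u}$, the main term is $B(s)e^{n\Lambda(s)}$. ∎

### 7.3 Proof of Theorem 4(b)

Existence and uniqueness of $s$ were shown in §7.1. Constants now depend on $\varepsilon$.

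**Admissibility.** We have $\xi(u)=x/k\in[\varepsilon p,1-\varepsilon]$. If $u>0$, then $u\le1/\varepsilon$ by (10). If $u<0$ and $p>1/2$, then $|u|\le2/\varepsilon$, again by (10). If $u<0$ and $p\le1/2$, then $|u|<p/\alpha\le1$. In all cases $h=\xi S/(pT)\ge\varepsilon S/T\ge c$.

So $s$ is $R$-admissible for some $R=R(\varepsilon)$. By (11), $n\Lambda''(s)\asymp kp\rho\asymp x$.

If $x$ is bounded, the claim follows from $\mathbb P(X=x)\le e^{-sx}G(e^s)$ and Proposition 12. Assume therefore that $x$, and hence $k$, is large.

**Tilting.** Let $Z$ have generating function
$$\frac{G(\rho z)}{G(\rho)}=\prod_j\big(1+\omega_j(z-1)\big),\qquad\omega_j=\frac{\rho w_j}{1+(\rho-1)w_j}.$$
By Theorem 6, choose $r_j\in[0,b]$ with $|w_j-r_j|\le5p\varepsilon_k$. By (11),
$$1+(\rho-1)r_j\ge\min(1,\rho)\ge c,\qquad|(\rho-1)(w_j-r_j)|=O(\varepsilon_k).$$
So the denominators of the $\omega_j$ are bounded away from zero. Comparing $\omega_j$ with $\rho r_j/(1+(\rho-1)r_j)\in[0,1]$, we find
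$$|\omega_j|=O(p\rho)=O(1),\qquad\operatorname{dist}(\omega_j,[0,1])=O(\varepsilon_kp\rho).\tag{15}$$

**Mean and variance of $Z$.** Put $K(t)=\log G(e^t)$ and $\mathcal E=K-n\Lambda-\log B$. Every point of $[s,s+1]$ is $(R+1)$-admissible, so (15) holds for these tilts as well. On this interval $K^{(4)}$ is the fourth cumulant of a tilted variable, and so it is $O(k)$ by (5). Together with (11) and Proposition 12, this gives
$$\mathcal E=O(1/k),\qquad\mathcal E^{(4)}=O(k)\qquad\text{on }[s,s+1].$$
The cubic Taylor polynomial at $0$ of $t\mapsto\mathcal E(s+t/\sqrt k)$ is therefore $O(1/k)$ on $[0,1]$. Its coefficients are then $O(1/k)$ as well. Hence $\mathcal E'(s)$ and $\mathcal E''(s)$ are $O(1)$.

The mean and variance of $Z$ are consequently
$$\nu=K'(s)=x+O(1),\qquad\tau^2=K''(s)=n\Lambda''(s)+O(1)\asymp kp\rho\asymp x .$$

**Conclusion.** By (15), Lemma 11 applies to $Z$. In (6) we have $z=O(1/\tau)$ and $\kappa=O(\tau^2)$. Thus
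$$\mathbb P(Z=x)=\frac{1+O(1/x)}{\sqrt{2\pi n\Lambda''(s)}}.$$
Finally, $\mathbb P(X=x)=e^{-sx}G(e^s)\,\mathbb P(Z=x)$, and Proposition 12 completes the proof. ∎

### 7.4 Proof of Corollary 5

For fixed $s$, the value $\Lambda_p(s)$ is continuous in $p\in(0,1]$. Theorem 4(a) gives
$$n^{-1}\log\mathbb Ee^{-s\operatorname{des}}\to\Lambda_{p_0}(s)-p_0s .$$
The limit is finite and differentiable on $\mathbb R$, so the Gärtner–Ellis theorem applies.

For the second statement, condition on the conjugacy class. Since $e^{-|s|n}\le e^{-s\operatorname{des}}\le e^{|s|n}$, the classes with $m_1>\varepsilon n$ make a negligible contribution to $\mathbb Ee^{-s\operatorname{des}}$. Theorem 4(a) applies uniformly to the other classes. Letting $n\to\infty$ and then $\varepsilon\to0$ gives the same limit with $p_0=1$. ∎
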